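# No cancellation in trace functions: Newton polytopes on the SL₂ character variety are saturated in their interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché and Simon proved that a trace function on the SL₂ character variety of a closed surface has coefficient ±1 at the extremal points of its Newton polytope. We determine exactly which coefficients are non-zero, extremal or not, in the bracelet basis. For a multiloop with primitive components, every term permitted by the Kauffman state sum of a minimal diagram survives. Consequently, every interior lattice point of the Newton polytope in the correct homology class mod 2 occurs.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, let $\Gamma=\pi_1(S)$, and let $X$ be its $\mathrm{SL}_2(\mathbb C)$ character variety. A *multiloop* $\alpha$ is a finite multiset of non-trivial unoriented free homotopy classes. Its trace function $t_\alpha$ is the product of the traces of its components. A *multicurve* is an embedded multiloop, possibly empty. The trace functions of multicurves form a basis of $\mathbb C[X]$, so $t_\alpha=\sum m_\mu t_\mu$.

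Fix a hyperbolic metric on $S$ and a lift $\varphi_0$ of its holonomy to $\mathrm{SL}_2(\mathbb R)$. Put $s_\alpha=\pm t_\alpha$, with the sign that makes it positive at $\varphi_0$. For a multicurve $\mu=\sum n_jc_j$, with distinct curves $c_j$ and $n_j\geq 1$, put
$$B_\mu=\prod_j s_{c_j^{n_j}}=\prod_j T_{n_j}(s_{c_j}),\qquad\text{where } T_n(u+u^{-1})=u^n+u^{-n}.$$
These functions form the *bracelet basis*. Write
$$s_\alpha=\sum_\mu c_\mu(\alpha)B_\mu .$$
The Newton polytope of $\alpha$ is the set of measured laminations
$$N(\alpha)=\{\lambda : i(\lambda,\xi)\le i(\alpha,\xi)\text{ for every simple closed curve }\xi\}.$$

### Previous results

- Marché and Simon [MS1, Theorem A] proved that $m_\mu=\pm1$, equivalently $c_\mu(\alpha)=1$, when $\mu$ is *extremal*. This means that $\mu$ is the unique term maximizing some intersection number.
- D. Thurston [Th] proved that all $c_\mu(\alpha)$ are non-negative. Mandel and Qin [MQ] proved positivity of the quantum structure constants of the bracelet basis. These theorems do not say which coefficients vanish.
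- For chord diagrams in a disc, Shen [Sh] proved that the support of a product of basis elements fills a polytope. Im and Zhu [IZ] proved a related non-vanishing theorem.

I know of no earlier description of the support for general multiloops on a surface of genus at least two.

### New results

A *diagram* is a finite system of closed curves in general position. A *resolution* of a diagram $D$ is a multicurve obtained by smoothing every crossing and deleting the contractible circles. Put
$$R(D)=\{\mu:\ \mu+2\nu\text{ is a resolution of $D$ for some multicurve }\nu\}.$$
The Kauffman state sum expresses $s_\alpha$ in terms of the $s_\rho$, where $\rho$ runs over the resolutions of a diagram $D$ of $\alpha$. Moreover, $B_\mu$ occurs in $s_\rho$ exactly when $\rho=\mu+2\nu$. Hence
$$c_\mu(\alpha)\neq0\ \Longrightarrow\ \mu\in R(D).\tag{1}$$
Contractible circles have weight $-2$, so terms might cancel. Our main theorem says that no term cancels completely.

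**Theorem 1.** *Let $\alpha$ be a multiloop with primitive components, and let $D$ be a diagram of $\alpha$ with the minimal number of crossings. Then $c_\mu(\alpha)\ge1$ if $\mu\in R(D)$, and $c_\mu(\alpha)=0$ otherwise.*

**Theorem 2 (saturation).** *Suppose that no component of $\alpha$ is a proper power of a simple curve. Let $\mu$ be a multicurve such that $[\mu]=[\alpha]$ in $H_1(S;\mathbb Z/2)$ and $i(\mu,\xi)<i(\alpha,\xi)$ for every simple closed curve $\xi$. Then $c_\mu(\alpha)\geq 1$. In particular, this holds for every multicurve of class $[\alpha]$ in the interior of $N(\alpha)$.*

By (1), the homology condition and the weak inequalities are necessary. If $\alpha$ is as in Theorem 2 and fills $S$, the theorem gives on the order of $n^{6g-6}$ terms of $t_\alpha^{2n}$. The number of extremal terms, which are those treated in [MS1], does not depend on $n$.

**Corollary 3.** *Let $\alpha$ and $D$ be as in Theorem 1.*

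1. *Let $\rho$ be a resolution of $D$ such that no $\rho+2\nu$ with $\nu\ne\emptyset$ is a resolution. Then $m_\rho\neq0$, and $m_\rho$ has the sign of $t_\alpha t_\rho$ at $\varphi_0$.*
2. *Choose over- and under-crossings on $D$ arbitrarily. In the bracelet basis of the Kauffman skein algebra over $\mathbb Z[A^{\pm1}]$, the resulting link has support exactly $R(D)$.*

Section 6 also reduces the support of an arbitrary multiloop to Theorem 1.

The hypotheses are needed.

- If $c$ is simple, then $s_{c^2}=B_{2c}$, although $\emptyset$ is a resolution of $c^2$.
- If $c$ is simple and separating, then $\emptyset$ lies in $N(c)$ and has the correct class, but does not occur. So the inequalities in Theorem 2 cannot be made weak.
- Both theorems fail on the torus, where the product of two simple curves has at most two terms [FG].

### Method and quoted facts

We encode the condition $\mu\in R(D)$ by an equivariant map to a tree. We then find a smoothing of one crossing that preserves this condition and leaves a minimal diagram. It is found by deforming the angles of a geodesic diagram, in the spirit of Rivin's angle structures [Ri]. Proposition 9 is a version, for maps to trees, of Schrijver's theorem that opening a minimal bigon preserves crossing numbers ([S1], see also [DFL]).

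Write $\tilde D$ for the preimage of $D$ in $\mathbb H^2$, and call the lifts of components *strands*. Call $D$ *reduced* if its strands are embedded lines, any two of which cross at most once. We use two known facts.

**(F1)** A diagram is reduced if and only if its components are non-trivial and primitive and it has the minimal number of crossings [S1], [DFL, §2].

**(F2)** Two reduced diagrams of the same multiloop, with unlabelled components, are related by isotopy and third Reidemeister moves [HS], [S2].

Both sides of a third Reidemeister move resolve to all five non-crossing matchings of six points. So this move preserves $R(D)$.

## 2. Smoothing one geodesic crossing

Write $F\ge G$ if $F-G$ has non-negative bracelet coefficients. Consider a transverse crossing of the geodesic representative of a multiloop. Both smoothings have smaller total geodesic length.

Suppose the crossing involves two components $a,b$, based at the crossing. Then
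$$s_as_b=s_{ab}+s_{ab^{-1}}.\tag{2}$$
Indeed, if $a$ and $b$ have positive traces and crossing axes, then $ab$ and $ab^{-1}$ have positive traces, by the hyperbolic law of cosines.

Otherwise the crossing splits one component as $ab$, and the axes of $ab$ and $ba$ cross. The smoothings are $\{a,b\}$ and $ab^{-1}$.

**Lemma 4.** *In the second case, one of the following holds:*

- *$s_{ab}=s_as_b+s_{ab^{-1}}$;*
- *$s_{ab}+s_{ab^{-1}}=s_as_b$, and $s_{ab}-s_{ab^{-1}}$ is a non-negative combination of functions $s_\beta$ with $\beta$ shorter than $ab$.*

*Moreover, $s_{ab}^2-4$ is a non-negative combination of functions $s_\beta$.*

*Proof.* We use the classical theory of rank two free groups [Go]. The group $H=\langle a,b\rangle$ is free of rank two. Its convex core is a pair of pants, because in a one-holed torus the basis element $ab$ would be simple.

Basis elements of $H$, up to conjugacy and inversion, are the vertices of the Farey tessellation. The edges are the bases $\{u,v\}$, and the two vertices opposite such an edge are $uv^{\pm1}$. The three boundary curves form a triangle, which we call the root. Let $x,y,z$ be their functions $s$.

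On the character variety of $H$, every $s_u$ is an integer polynomial in $x,y,z$. Substitute $x=x_1+x_1^{-1}$, and likewise for $y$ and $z$. Write $\succeq$ for the coefficientwise order on Laurent polynomials.

For an edge $\{u,v\}$, let $t$ be the opposite vertex on the side of the root and $w$ the other one. We claim that
$$s_w=s_us_v\pm s_t,\qquad 2s_w\succeq s_us_v,\qquad s_w\succeq0,$$
with the plus sign exactly for the three edges of the root.

We induct on the distance from the root. The product of the three traces of a triangle has a well-defined sign at $\varphi_0$, which is negative for the root. If $\{u,v,t\}$ has sign $e$, the trace identity gives $\pm s_w=s_us_v-es_t$. Once the right side is shown to be $\succeq\frac12 s_us_v$, it is positive at $\varphi_0$. It then equals $s_w$, and $\{u,v,w\}$ has sign $+$. This settles the edges of the root. For the other edges we must prove $s_us_v\succeq2s_t$. Name the endpoints so that $\{u,t\}$ is the preceding edge.

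Suppose $u$ is not a boundary curve. By induction, $s_u$ has non-negative integer coefficients with sum at least $6$. It is invariant under inverting the variables, so $s_u^2$ has constant term at least $6$. Hence $s_us_v\succeq\frac12s_u^2s_t\succeq2s_t$.

Suppose $u$ is a boundary curve, say $s_u=x$. Up to exchanging $y$ and $z$, the recursion gives the successive neighbours of $u$ the values
$$U_ny+U_{n-1}z,\qquad U_n=x_1^n+x_1^{n-2}+\dots+x_1^{-n},\quad U_{-1}=0.$$
The required inequality follows from $U_{n+1}\succeq U_{n-1}$. This proves the claim.

In particular $s_w\succeq s_t$ for every edge. For the edge $\{a,b\}$ we therefore have $w=ab$, since $ab$ is longer than $ab^{-1}$. Thus $s_{ab}-s_{ab^{-1}}\succeq0$ and $s_{ab}^2-4\succeq0$.

A polynomial that is $\succeq0$ is a non-negative combination of bracelets of the pair of pants, and each of these gives a function $s_\beta$ on $X$. The bracelets occurring in $s_{ab}-s_{ab^{-1}}$ occur in $s_{ab}$. By (1), applied in the pair of pants, they are no longer than a resolution of the non-simple geodesic $ab$. So they are shorter than $ab$. ∎

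**Proposition 5.**

1. *$s_\alpha\ge0$ for every multiloop $\alpha$ (Thurston). In particular, products of non-negative elements are non-negative.*
2. *If $\alpha'$ is a smoothing of $\alpha$ at a geodesic crossing, then $2s_\alpha\ge s_{\alpha'}$.*
3. *If $c$ is primitive and not simple, then $2^{1-n}s_c^n\le s_{c^n}\le s_c^n$.*

*Proof.* For part 1, induct on the total length, whose values form a discrete set. If there is no transverse crossing, use $T_mT_n=T_{m+n}+T_{|m-n|}$. Otherwise use (2) or Lemma 4.

Part 2 follows from part 1 and the same identities.

For part 3, Lemma 4 gives $s_c^2\ge4$. Write $T_n=T_n(s_c)$. The recursion $T_{n+1}=s_cT_n-T_{n-1}$ then gives $\frac12s_cT_n\le T_{n+1}\le s_cT_n$ by induction. ∎

## 3. Resolutions as maps to a tree

Fix a multicurve $\mu$ and take the tree dual to $\tilde\mu$. For each vertex, and each maximal cyclic subgroup of $\Gamma$ fixing it, attach a ray at that vertex. Call the resulting tree $\mathcal T$. The group $\Gamma$ acts on it without inversions, and $\gamma$ has translation length $\ell(\gamma)=i(\mu,\gamma)$.

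Edge stabilizers are maximal cyclic subgroups. So if a non-zero power of $\gamma$ fixes an edge, then $\gamma$ fixes it. The same follows for vertices. Thanks to the rays, an element fixing a vertex therefore also fixes one of its neighbours.

We use three standard facts about trees (see [CM] for the first two). Let $\operatorname{Min}\gamma$ be the axis or the fixed subtree of $\gamma$.

**(T1)** $d(w,\gamma w)=\ell(\gamma)+2d(w,\operatorname{Min}\gamma)$.

**(T2)** If $\operatorname{Min}\gamma$ and $\operatorname{Min}\gamma'$ are at distance $h>0$, then $\ell(\gamma\gamma')=\ell(\gamma)+\ell(\gamma')+2h$.

**(T3)** The point of a subtree $B$ nearest to a point $c$ lies in every subtree that meets $B$ and is no farther from $c$ than $B$ is.

For a diagram $E$, the *faces* of $\tilde E$ are the components of $\mathbb H^2\setminus\tilde E$. Adjacency across edges makes them a connected bipartite graph, whose metric we also write $d$. A **$\mu$-map** for $E$ is an equivariant map from faces to vertices of $\mathcal T$ that sends adjacent faces to adjacent vertices.

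A smoothing $\sigma$ of one crossing merges two opposite quadrants. Call $\sigma$ **allowed** if the smoothed diagram $E_\sigma$ has a $\mu$-map. Equivalently, some $\mu$-map for $E$ agrees on those two quadrants. In a closed walk of length four in a tree, two opposite vertices coincide. So if $E$ has a $\mu$-map, every crossing has an allowed smoothing.

**Lemma 6.** *A diagram $E$ has a $\mu$-map if and only if $\mu\in R(E)$.*

*Proof.* By the preceding paragraph, we may assume that $E$ has no crossings. Let $\rho$ be its non-contractible part.

Suppose $\rho=\mu+2\nu$, and arrange that the curves of $2\nu$ bound thin annuli in pairs. Send an unbounded face outside the lifted annuli to the vertex given by the region of $\mathbb H^2\setminus\tilde\mu$ containing it. Send the unbounded face in a lifted annulus to the first vertex of the ray attached there for its stabilizer. Bounded faces have trivial stabilizers. Working inwards, send each of them equivariantly to any neighbour of the image of the surrounding face.

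Conversely, a $\mu$-map restricts to an equivariant map from the dual tree of $\tilde\rho$ to $\mathcal T$, taking edges to edges. Thus $i(\mu,\cdot)\le i(\rho,\cdot)$, so each component of $\mu$ is isotopic to a component of $\rho$.

Let a curve have multiplicity $n\geq1$ in $\rho$ and $m\geq0$ in $\mu$. The two regions on either side of its $n$ parallel lifts have non-abelian stabilizers. Each of these stabilizers fixes a unique vertex of $\mathcal T$, and the two vertices are at distance $m$. They are joined by a walk of length $n$, so $n-m$ is even and non-negative. ∎

For a face $z$, put
$$C_z=\{w : d(w,\gamma w)\le d(z,\gamma z)\text{ for all }\gamma\in\Gamma\}.$$

**Lemma 7.** *Properly 2-colour the faces and the vertices of $\mathcal T$. Suppose that each $\gamma$ preserves both colourings or reverses both, and that each $C_z$ contains a vertex of the colour of $z$. Then every equivariant, colour-preserving, 1-Lipschitz map $f$ on an invariant set $Y$ of faces extends to a $\mu$-map. The set $Y$ may be empty.*

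*Proof.* We add one orbit $\Gamma z$ at a time. Choose $c\in C_z$ of the colour of $z$. If $Y$ is empty, put $w=c$.

Otherwise consider the balls of radius $d(y,z)$ about $f(y)$, for $y\in Y$. They meet pairwise, so their distances from $c$ are bounded. Let $B$ be a farthest one, with centre $f(y)$, and let $w$ be its point nearest to $c$. By (T3), $w$ lies in all the balls. Either $w=c$ or $d(w,f(y))=d(y,z)$, so $w$ has the colour of $z$.

For each $\gamma$ we have $d(f(y),\gamma f(y))\le d(z,\gamma z)+2d(y,z)$. By (T1), the subtree $\{v:d(v,\gamma v)\le d(z,\gamma z)\}$ therefore meets $B$. It contains $c$, so it contains $w$ by (T3). Thus $w\in C_z$.

Setting $f(\gamma z)=\gamma w$ extends $f$ with the same properties. Once defined on all faces, $f$ is a $\mu$-map. ∎

## 4. Opening a minimal bigon

Consider closed discs in $\mathbb H^2$ bounded by simple closed curves in $\tilde E$. A *corner* is a crossing at which the boundary turns. It is *convex* if the disc contains just one quadrant there. A **lens** is a disc that is minimal under inclusion among those with at most two corners. If $E$ is not reduced, a lens exists.

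By minimality, the strands meet the interior of a lens $\Delta$ in embedded arcs with distinct endpoints, and any two of these arcs cross at most once. Each arc cuts $\Delta$ into two discs, which must have at least three corners each. An endpoint at a non-corner adds two to the total number of corners. An endpoint at a non-convex corner adds none. It follows that:

- all corners of a lens are convex;
- a lens with fewer than two corners is a single face;
- in a lens with two corners, every interior arc joins the two sides.

We call these arcs *transversals*.

Fix a lens $\Delta$ with a corner $r$. Let $x$ be the face of $\Delta$ at $r$, and let $x'$ be the opposite face at $r$.

**Lemma 8.**

(a) *If a path of $n$ steps from $x$ to a face $y$ visits a face outside $\Delta$, then $d(x',y)\le n$.*

(b) *If $\gamma\ne1$, then $\min\{d(x',\gamma x),\,d(x,\gamma x')\}\le d(x,\gamma x)$.*

*Proof.* (a) Suppose the path first leaves $\Delta$ through the $j$-th edge of a side, counted from $r$. It must first cross the $j-1$ transversals that end earlier on that side, so it takes at least $j$ steps to leave. The same outside face is reached from $x'$ in $j$ steps along the outside of that side.

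(b) If a shortest path from $x$ to $\gamma x$ leaves $\Delta$ or $\gamma\Delta$, apply (a). Otherwise $x$ and $\gamma x$ lie in one component $W$ of $\operatorname{int}\Delta\cap\operatorname{int}\gamma\Delta$. We show that $\gamma$ then fixes a point of $\mathbb H^2$, which is impossible.

If one of the two discs contains the other, this is Brouwer's theorem. So assume that neither does. Then $\Delta$ has a second corner $r'$, and inside $\Delta$ the region $W$ is bounded by crosscuts of $\Delta$ lying in $\partial(\gamma\Delta)$.

Let $K$ be such a crosscut, and let $Q$ be the closed piece of $\Delta$ that it cuts off from $W$. The arc $K$ consists of at most three segments of transversals, and its corners are convex on the side of $W$. Let $\tau$ be the transversal containing one of these segments, the middle one if there are three. Since transversals cross at most once, $\tau$ meets the other segments only at the corners of $K$. Hence $\tau\subset Q$, and $Q$ meets both sides of $\Delta$. As $r\notin Q$, the crosscut $K$ separates $r$ from $r'$.

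Two disjoint crosscuts of this kind cannot both border $W$. So $\overline W$ is a disc, bounded by one crosscut $K$ and an arc of $\partial\Delta$ through $r$. We have $r'\notin\overline W$, and by symmetry $\gamma r'\notin\overline W$. The point $\gamma r\in\overline W$ is neither $r$ nor $r'$. So one of the two boundary edges of $\gamma\Delta$ at $\gamma r$ is interior to $\Delta$, and $\gamma r\in K$.

Identify $\partial\Delta\setminus\{r'\}$ with $\mathbb R$, respecting the boundary orientation, so that $r=0$. Let $u<0<v$ be the endpoints of $K$. The oriented boundary of $\overline W$, and hence that of $\gamma\Delta$, runs along $K$ from $v$ to $u$. Since $\gamma$ preserves orientation,
$$\gamma^{-1}K=[\gamma^{-1}v,\gamma^{-1}u]\ni0 .$$
Choose a retraction $\psi:\Delta\to\overline W$ with $\psi(Q)=K$. We can require it to send the points of this interval above $v$ to $v$, and those below $u$ to $u$.

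The map $\gamma^{-1}\psi:\Delta\to\Delta$ has a fixed point $z$. Suppose $z\notin\overline W$. Then $z\in\gamma^{-1}K$, and either $z>v$ or $z<u$. The first case gives $z=\gamma^{-1}v\le0$, and the second gives $z=\gamma^{-1}u\ge0$. Both are absurd. So $z\in\overline W$, and $\gamma$ fixes $z$. ∎

**Proposition 9.** *If $E$ has a $\mu$-map, then the smoothing that merges $x$ and $x'$ at $r$ is allowed.*

*Proof.* Let $f$ be a $\mu$-map, and put $p=f(x)$ and $p'=f(x')$. We may assume $p\ne p'$. Let $k$ be their common neighbour. Put
$$|\gamma|=d(\{x,x'\},\gamma\{x,x'\}).$$
This number has the same parity as $d(w,\gamma w)$ for every vertex $w$. By Lemma 8(b), for $\gamma\neq1$,
$$|\gamma|=\min\{d(x',\gamma x'),\ d(x,\gamma x'),\ d(x,\gamma^{-1}x')\}.\tag{3}$$

Call $\gamma$ *bad for $w$* if $d(w,\gamma w)>|\gamma|$. It suffices to find a neighbour $w$ of $k$ for which no element is bad. Indeed, we can then send both $\gamma x$ and $\gamma x'$ to $\gamma w$ and extend by Lemma 7. Its hypotheses hold because $f(z)\in C_z$.

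**Step 1: $d(k,\gamma k)\le d(x,\gamma x')$ for all $\gamma$.**

Put $L=d(x,\gamma x')$, and suppose that the inequality fails. By parity, $[k,\gamma k]$ has length $L+2$, with second vertex $p$ and penultimate vertex $\gamma p'$. Its translates by powers of $\gamma$ concatenate without backtracking. Hence $d(p',\gamma^np')=n(L+2)$.

On the other hand, $d(x,\gamma^nx')\le n(L+2)-2$. For large $n$ the face $\gamma^nx'$ is outside $\Delta$, so Lemma 8(a) gives $d(x',\gamma^nx')\le n(L+2)-2$. This is impossible, since $f$ is 1-Lipschitz.

**Step 2: the case where $x=\gamma x'$ for some $\gamma$.**

By Step 1, $\gamma$ fixes $k$. Put $y_i=\gamma^ix'$. The vertices $f(y_i)$ are neighbours of $k$. They are distinct, because $\gamma$ does not fix the edge $[k,p']$, and so no non-zero power of $\gamma$ does.

We claim that $|\eta|>d(k,\eta k)$ whenever $\eta k\ne k$. Otherwise the set
$$\Omega=\{(i,j):d(y_i,\eta y_j)\le d(k,\eta k)\}$$
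is non-empty. For $(i,j)\in\Omega$, one of $f(y_i)$ and $\eta f(y_j)$ must lie on $[k,\eta k]$. So there are $i_0,j_0$ such that every element of $\Omega$ has $i=i_0$ or $j=j_0$.

By Lemma 8(b), if $(i,j)\in\Omega$, then $(i-1,j)$ or $(i,j-1)$ is in $\Omega$. Thus $\Omega$ is infinite. By symmetry, we may assume that it contains $(i_0,j)$ for infinitely many $j$. For all but finitely many of these, $\eta y_j$ is outside $\gamma^{i_0-1}\Delta$, and Lemma 8(a) gives $(i_0-1,j)\in\Omega$. Taking $j\ne j_0$ gives a contradiction and proves the claim.

By parity, $|\eta|\ge d(k,\eta k)+2$ unless $|\eta|=0$. The faces $x,x'$ are bounded, so they have trivial stabilizers. Thus $|\eta|=0$ only for $\eta\in\{1,\gamma^{\pm1}\}$. Any neighbour $w$ of $k$ fixed by $\gamma$ therefore works.

**Step 3: the case where $d(x,\gamma x')\ge1$ for all $\gamma$.**

If no element is bad for $p'$, take $w=p'$. Otherwise let $\gamma$ be bad for $p'$. By (3), after possibly inverting $\gamma$,
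$$|\gamma|=d(x,\gamma x'),\qquad d(p',\gamma p')=|\gamma|+2.$$
Lemma 8(a) forces $\gamma x'\subset\Delta$. So $|\gamma|$ is bounded over the elements bad for $p'$. Choose such a $\gamma$ with $L=|\gamma|\ge1$ maximal.

Put $q=\gamma^{-1}p'$. We have $d(q,p')=L+2$, and $d(q,k)\le L+1$ by Step 1. Hence $k\in[q,p']$ and $d(q,k)=L+1$. Let $w$ be the neighbour of $k$ towards $q$.

Suppose that $\eta$ is bad for $w$. After possibly inverting $\eta$, the number $|\eta|$ equals $d(x',\eta x')$ or $d(x,\eta x')$. The subtree $\{v:d(v,\eta v)\le|\eta|\}$ contains $p'$ in the first case and $k$ in the second. It does not contain $w$. By (T1),
$$d(q,\eta q)=d(w,\eta w)+2L\ge|\eta|+2L+2.\tag{4}$$
It follows that
$$d(\gamma^{-1}x,\eta\gamma^{-1}x)>|\eta|+2L.\tag{5}$$
Otherwise $\gamma\eta\gamma^{-1}$ would be bad for $p'$, with $|\gamma\eta\gamma^{-1}|=d(q,\eta q)-2\ge2L>L$.

If $|\eta|=d(x',\eta x')$, the path through $\gamma^{-1}x,\ x',\ \eta x',\ \eta\gamma^{-1}x$ contradicts (5).

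So $|\eta|=d(x,\eta x')\ge1$. By Step 1 and (4), the geodesic $[q,\eta q]$ passes through $k$ and $\eta k$, and $d(k,\eta q)=|\eta|+L+1$. Put $\zeta=\eta\gamma^{-1}$. Then $\zeta p'=\eta q$, so $\zeta\ne1$. Also $d(x,\zeta x)\le|\eta|+L$. At least one of $p,p'$ is at distance $|\eta|+L+2$ from $\zeta p'$.

- If $p'$ is, then $\zeta$ is bad for $p'$ and $|\zeta|=|\eta|+L>L$. This contradicts maximality.
- If $p$ is, then $d(x,\zeta x')>|\eta|+L$. Lemma 8(b) gives $d(x',\zeta x)\le|\eta|+L$. Adding $d(\gamma^{-1}x,x')=L$ contradicts (5).

So no element is bad for $w$. ∎

## 5. Proof of Theorem 1

### The standard diagram

Let $D_0$ be the union of the distinct closed geodesics of $\alpha$. Near each point where three or more branches meet, replace the branches by nearby geodesic arcs in general position. Then replace each curve by as many close parallel copies as its multiplicity in $\alpha$.

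The result $D$ is reduced, and we call it *standard*. Each crossing of $D_0$ becomes a *grid* of crossings of $D$. Every $D_\sigma$ represents a smoothing of $\alpha$ at a geodesic crossing.

**Proposition 10.** *If a standard diagram $D$ has a $\mu$-map and $N\ge1$ crossings, then it has an allowed smoothing $\sigma$ such that $D_\sigma$ is reduced.*

*Proof.* An *angle structure* assigns a real number $\theta$ to each quadrant of each crossing, so that adjacent quadrants have sum $\pi$. Angle structures form an affine space of dimension $N$. Write $\theta(\sigma)$ for the angle of the quadrants merged by $\sigma$. For a bounded face $F$ in $\mathbb H^2$, put
$$\kappa(F)=\sum_{\text{corners of }F}(\pi-\theta)-2\pi\chi(F).$$
The bounded faces of $\tilde D$ are the lifts of the disc components of $S\setminus D$.

**An initial structure.** The hyperbolic angles of $D_0$ give $\kappa>0$ on every disc, by Gauss–Bonnet, provided the perturbation above is small. Give each crossing of $D$ the angles of the corresponding crossing of $D_0$. The new discs are quadrilaterals between parallel copies, and they have $\kappa=0$. Thus $\theta>0$ and $\kappa\ge0$.

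These inequalities persist under two kinds of small perturbation.

(i) Change the angles at all crossings of one grid by the same amount.

(ii) Choose a number $e_a$ for each component $a$ of $D$. Add $e_b-e_a$ to each quadrant swept counterclockwise from a branch of $a$ to a branch of $b$. These changes telescope around each face.

**A deformation preserving $\kappa$.** Let $n$ be the number of disc components of $S\setminus D$. Their union with a regular neighbourhood of $D$ has Euler characteristic $n-N$. Each component of this subsurface contains an essential curve, so it has $\chi\le0$. A component containing a crossing has non-abelian image in $\Gamma$, so it has $\chi<0$. Hence $n<N$.

There is therefore a non-zero variation $v$ of the angles that changes no $\kappa(F)$. It takes opposite values on the two smoothings of a crossing, and every crossing has an allowed smoothing. After possibly replacing $v$ by $-v$, some allowed smoothing has $v(\sigma)<0$.

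Perturb $\theta$ generically by (i) and (ii). Increase $t$ from $0$ until $\theta'=\theta+tv$ first vanishes on an allowed smoothing $\sigma$. Then $\theta'\ge0$ on all allowed smoothings, and still $\kappa\ge0$.

**Ties.** Suppose that $\theta'(\tau)=0$ for an allowed smoothing $\tau$ at another crossing. By genericity, the equation $\theta(\sigma)/v(\sigma)=\theta(\tau)/v(\tau)$ holds identically in the perturbation parameters.

By (i), $\sigma$ and $\tau$ merge corresponding quadrants in the same grid, and $v(\sigma)=v(\tau)$. By (ii), they have the same linear form $e_b-e_a$. A crossing in a grid is determined by its ordered pair $(a,b)$, so both forms must be zero. We conclude:

$(*)$ *The crossings of $\sigma$ and $\tau$ are self-crossings of two different components of $D$.*

**The diagram $E=D_\sigma$ is reduced.** Give $E$ the angles $\theta'$. Rounding off a corner of angle $\pi$ does not change $\kappa$. Joining two corners of angle $0$ lowers the corner sum by $2\pi$ and the Euler characteristic by $1$. So $\kappa$ is additive under the smoothing, and every bounded face of $\tilde E$ has $\kappa\ge0$.

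Suppose that $\tilde E$ has a lens $\Delta$. Its corners are convex, and Euler's formula gives
$$\sum_{\text{corners of }\Delta}(\pi-\theta')=2\pi+\sum_{F\subset\Delta}\kappa(F)\ge2\pi .$$
By Proposition 9, the smoothing that opens any corner of $\Delta$ is allowed for $E$, and hence for $D$. So $\theta'\ge0$ at each corner. Therefore $\Delta$ has two corners, both of angle $0$.

By $(*)$, the sides of $\Delta$ lie on lifts of a component of $D$ that $\sigma$ does not alter. So they lie on strands of $D$. This is impossible, since $D$ is reduced. ∎

### The induction

By (1), it remains to prove that $\mu\in R(D)$ implies $c_\mu(\alpha)>0$. We induct on the number $N$ of crossings. If $N=0$, then $\alpha=\mu+2\nu$, and the claim is clear.

If $N\ge1$, then by (F1) and (F2) we may assume that $D$ is standard. Lemma 6 and Proposition 10 give a reduced diagram $D_\sigma$, with $N-1$ crossings, such that $\mu\in R(D_\sigma)$. By (F1), it is a minimal diagram of a multiloop $\alpha'$ with primitive components. Proposition 5(2) and the induction hypothesis give
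$$2c_\mu(\alpha)\ge c_\mu(\alpha')>0 .$$
The coefficients are integers, so $c_\mu(\alpha)\geq1$. ∎

## 6. Saturation and consequences

### Proof of Theorem 2

Replace each component $c^n$, with $c$ primitive, by $n$ copies of $c$. By Proposition 5, this does not change the support. Nor does it change the homology class or the intersection numbers. So we may assume that $\alpha$ has a reduced diagram $D$. By Theorem 1 and Lemma 6, it suffices to construct a $\mu$-map for $D$.

Fix a face $z$, and let $\gamma\neq1$. A shortest path from $z$ to $\gamma z$ projects to a closed curve in the class of $\gamma$ that crosses $D$ exactly $d(z,\gamma z)$ times. The homology condition gives $d(z,\gamma z)\equiv\ell(\gamma)\pmod 2$. So the colourings are compatible, as Lemma 7 requires.

By [MS2, Proposition 1.2], $i(\mu,\gamma)$ is the maximum of $i(\mu,\xi)$ over the multicurves $\xi$ occurring in $t_\gamma$. Since $t_\gamma$ is not constant, the maximum is attained at some non-empty $\xi$. This $\xi$ is a resolution of our closed curve. Hence
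$$\ell(\gamma)=i(\mu,\xi)<i(\alpha,\xi)\le d(z,\gamma z),$$
and by parity
$$\ell(\gamma)\le d(z,\gamma z)-2.\tag{6}$$

Regard $\mathcal T$ as a metric tree. For $\gamma\neq1$, let $N_\gamma$ be the set of points that $\gamma$ moves by at most $d(z,\gamma z)-1$. By (T1), it is the neighbourhood of $\operatorname{Min}\gamma$ of half-integer radius
$$r_\gamma=\tfrac12\bigl(d(z,\gamma z)-1-\ell(\gamma)\bigr)>0.$$
Suppose that $\operatorname{Min}\gamma$ and $\operatorname{Min}\gamma'$ are at distance $h>0$. Then (T2) and (6) give
$$\ell(\gamma)+\ell(\gamma')+2h=\ell(\gamma\gamma')\le d(z,\gamma z)+d(z,\gamma'z)-2 .$$
Thus $h\le r_\gamma+r_{\gamma'}$, and the subtrees $N_\gamma$ meet pairwise.

Some component of $S\setminus\mu$ has negative Euler characteristic. So there are non-commuting elements $\gamma_1,\gamma_2$ fixing a common vertex. They fix no common edge, so $N_{\gamma_1}\cap N_{\gamma_2}$ is bounded. Three pairwise intersecting subtrees have a common point, so every $N_\gamma$ meets this bounded set. One of the $N_\gamma$ is therefore farthest from a chosen base vertex. By (T3), all the $N_\gamma$ share a point $w$, which is a vertex or the midpoint of an edge.

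If $w$ is a midpoint, both ends of its edge lie in $C_z$. If $w$ is a vertex, parity gives $d(w,\gamma w)\le d(z,\gamma z)-2$ for all $\gamma\ne1$, so $w$ and its neighbours lie in $C_z$. In either case $C_z$ contains vertices of both colours. Lemma 7, with $Y=\emptyset$, gives a $\mu$-map. ∎

### Proof of Corollary 3

For part 1, the only bracelets whose expansions contain $s_\rho$ are the $B_{\rho+2\nu}$. By hypothesis, those with $\nu\neq\emptyset$ do not occur in $s_\alpha$. So the coefficient of $s_\rho$ in $s_\alpha$ is $c_\rho(\alpha)\ge1$.

For part 2, the state sum shows that the support lies in $R(D)$. At $A=-1$, the coefficient indexed by $\mu\in R(D)$ specializes to $\pm c_\mu(\alpha)\ne0$. ∎

### Arbitrary multiloops

The support of any $s_\alpha$ reduces to Theorem 1 as follows.

1. While a proper power of a simple curve crosses another component, apply (2). This lowers the number of components, so the process stops.
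2. Replace powers of non-simple primitive curves by parallel copies, using Proposition 5(3).
3. Each remaining proper power $c^n$ has $c$ simple and disjoint from all other components. Apply Theorem 1 to the primitive components, and multiply by these powers using $T_mT_n=T_{m+n}+T_{|m-n|}$.

All terms are non-negative, so nothing cancels at any stage.

## References

[CM] M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987).

[DFL] V. Delecroix, O. Fontaine, F. Lazarus, *On the computation of Schrijver's kernels*, arXiv:2510.18597.

[FG] C. Frohman, R. Gelca, *Skein modules and the noncommutative torus*, Trans. Amer. Math. Soc. 352 (2000).

[Go] W. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, Handbook of Teichmüller Theory II (2009).

[HS] J. Hass, P. Scott, *Shortening curves on surfaces*, Topology 33 (1994).

[IZ] M. S. Im, J. Zhu, *Transitioning between tableaux and spider bases for Specht modules*, arXiv:1911.05049.

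[MQ] T. Mandel, F. Qin, *Bracelets bases are theta bases*, arXiv:2301.11101.

[MS1] J. Marché, C.-L. Simon, *Valuations on the character variety: Newton polytopes and residual Poisson bracket*, Geom. Topol. 28 (2024), 593–625.

[MS2] J. Marché, C.-L. Simon, *Automorphisms of character varieties*, Ann. H. Lebesgue 4 (2021), 591–603; numbering as in arXiv:1909.12539.

[Ri] I. Rivin, *Euclidean structures on simplicial surfaces and hyperbolic volume*, Ann. of Math. 139 (1994).

[S1] A. Schrijver, *Decomposition of graphs on surfaces and a homotopic circulation theorem*, J. Combin. Theory Ser. B 51 (1991).

[S2] A. Schrijver, *On the uniqueness of kernels*, J. Combin. Theory Ser. B 55 (1992), 146–160.

[Sh] L. Shen, *Stasheff polytopes and the coordinate ring of the cluster 𝒳-variety of type Aₙ*, arXiv:1104.3528.

[Th] D. Thurston, *Positive basis for surface skein algebras*, Proc. Natl. Acad. Sci. USA 111 (2014).
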